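# Edge-Minimum Saturated $k$-Planar Drawings in All Sixteen Drawing Styles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-planar drawing of a loopless multigraph is *saturated* if no edge can be added within its drawing style. Forbidding any combination of selfcrossings, incident crossings, multicrossings and homotopic edges gives sixteen styles. Chaplick, Klute, Parada, Rollin and Ueckerdt found the minimum number of edges of a saturated drawing for seven of them when $k\ge4$, and for two more when $k\ge6$. We complete this to all sixteen styles and all $k\ge 4$. For example, with all four restrictions the minimum is $\frac89(n-1)$ for $k=4$ and $\frac8{13}(n-1)$ for $k=5$.

For simple drawings of simple graphs and odd $k\ge3$, we raise the lower bound from $\frac{2}{k+2}(n-1)$ to $\frac2{k-1}(n-1)$, which is tight up to an additive constant. For even $k\geq 4$ we determine the coefficient of $n$ up to $O(k^{-3})$.

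## 1 Introduction

Saturation problems in the sense of Erdős, Hajnal and Moon [5] ask how few edges a graph can have if every further edge would violate a given condition. For drawings, a natural condition is *$k$-planarity*: no edge has more than $k$ crossings. An edge with exactly $k$ crossings is a wall for all new edges, so saturated $k$-planar drawings can be very sparse.

How sparse they can be depends on what else is forbidden. If parallel edges may be added freely, then no two vertices of a saturated drawing share a cell, and Euler's formula gives a good bound. If homotopic edges or all parallel edges are forbidden, then two vertices may share a cell because an edge drawn elsewhere already joins them. Each such edge makes room for one more vertex. Our task is to decide how often this can happen.

### 1.1 Related Work

The closest work is that of Chaplick, Klute, Parada, Rollin and Ueckerdt [3]. They study *filled* drawings, in which vertices on a common cell are joined by an uncrossed edge on its boundary. This yields the unmarked entries of Table 1. Their theorem omits seven of the eight homotopy-free styles, and it omits $k=4,5$ for the two most restrictive styles. For these two values of $k$, Klute and Parada [7] showed that no simple drawing of a matching is saturated when parallel edges may be added.

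For saturated simple drawings of simple graphs, the known bounds for general $k$ are $\frac2{k+2}(n-1)$ from below and $\frac{2}{k-1}n+O_k(1)$ from above, the latter for infinitely many $n$ [3, 7]. The construction extends one of Auer et al. [1]. Closing this gap is posed as an open question in [3]. For $k=1$, Huang, Ouyang, Zhang and Dong [6] found the exact value $\lceil 7n/3\rceil-3$ for $n \geq 5$. For $k=2$, Barát and Tóth [2] proved the lower bound $n-1$.

### 1.2 Drawings, Restrictions, and Homotopy

We use the conventions of [3] and draw on the sphere. Parallel edges are allowed and loops are not. All crossings are proper double points, and a selfcrossing counts twice for its edge. The numbers of vertices, edges and crossings are $n$, $m$ and $\mathrm{cr}$.

The *cells* are the components of the complement of the drawing. A cell is *empty* if no vertex is incident to it. A *corner* is an angle between consecutive edge ends at a vertex, so there are $2m$ corners. A *free arc* is a simple curve between two distinct vertices whose interior lies in one cell.

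Two curves between vertices $u$ and $v$ are *homotopic* if one can be deformed into the other with fixed ends and with the interior avoiding all vertices. We often use the following standard fact.

> **(P)** A curve whose ends are vertices other than $u,v$ crosses two homotopic $uv$-curves equally often modulo 2.

In particular, if two homotopic curves form a simple closed curve and $n\ge3$, then exactly one of its two sides contains no vertex.

The four restrictions are:

- **S**: no edge crosses itself.
- **I**: distinct edges with a common endpoint do not cross.
- **M**: two edges cross at most once, and an edge crosses itself at most once.
- **H**: no two edges are homotopic.

For $X\subseteq\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$, the style $\Gamma_X$ consists of the $k$-planar drawings obeying $X$. A drawing in $\Gamma_X$ is *$\Gamma_X$-saturated* if adding any edge takes it out of $\Gamma_X$.

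### 1.3 Our Results

For every $X$ and every $k\ge4$ we find the largest $\alpha_X$ such that all $\Gamma_X$-saturated drawings satisfy $m\ge\alpha_X(n-1)$. Table 1 lists the values, where

$$
\theta_k=\frac{2(k+2)}{k^2+2}\ \ (k\text{ even}),\qquad \theta_5=\frac{10}{19},\qquad \theta_k=\frac{2(k+3)}{k(k+1)}\ \ (k\ge7\text{ odd}).
$$

| crossing restrictions | $k$ | without **H** | with **H** |
|---|---|---|---|
| none, or **I** | $\ge4$ | $\frac2{k-(k\bmod2)}$ | same † |
| **S, I** | $\ge4$ | $\frac2{k-1}$ | same † |
| **S** | $4$ | $\frac23$ | $\frac35$ † |
| **S** | $\ge5$ | $\frac2{k-1}$ | same † |
| **I, M** | $4$ | $\frac45$ | same † |
| **I, M** | $\ge5$ | $\frac{2(k-1)}{(k-1)(k-2)+2}$ | same † |
| **S, I, M** | $4$ | $\frac89$ † | same † |
| **S, I, M** | $5$ | $\frac8{13}$ † | same † |
| **S, I, M** | $\ge6$ | $\frac{2(k+1)}{k(k-1)}$ | same |
| **M** | $\ge4$ | $\frac{2(k-1)}{(k-1)(k-2)+2}$ | $\theta_k$ † |
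| **S, M** | $\ge4$ | $\frac{2(k+1)}{k(k-1)}$ | $\theta_k$ † |

*Table 1. The values of $\alpha_X$. Entries marked † are new, and the others are from [3].*

Section 2 develops lower bounds for drawings that need not be filled. Section 3 proves the table (Theorem 1), and Section 4 treats simple graphs (Theorem 2). The lemma marked (⋆) is proved in the appendix.

## 2 Lower Bounds and Homotopically Filled Drawings

**Definition 1.** A drawing is *weakly filled* if the ends of every free arc are adjacent. It is *homotopically filled*, or *h-filled*, if every free arc is homotopic to an edge.

Adding a free arc as an edge can violate only **H**. Hence every $\Gamma_X$-saturated drawing is h-filled.

As in [3], a drawing is *essentially 2-connected* if its edges form a nonempty connected set and no vertex has two corners in one cell. Our first two lemmas adapt the reduction and the Euler count of [3].

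**Lemma 1.** *Fix $\beta>0$ and a class of drawings closed under deleting vertices and edges. Among its weakly filled drawings with $n-1>\beta m$, any one that minimizes $m+\mathrm{cr}$ is essentially 2-connected. The same holds for h-filled drawings.*

*Proof.* Let $D$ be such a drawing. It has an edge, since otherwise $n\le1$. Suppose it is not essentially 2-connected. Then some simple closed curve lies in a cell $c$, except possibly for one vertex, and has edges on both sides. Let $D'$ and $D''$ be the parts of $D$ on the two closed sides.

If the curve meets no vertex, then the vertices incident to $c$ all lie on one side, because they are pairwise adjacent. Say they lie in $D'$. In this case we add one vertex of $D'$ to $D''$ as an isolated vertex. It is alone in its cell of $D''$.

In both cases $n'-1+n''-1=n-1$ and $m'+m''=m$. A free arc of either part can be pushed off the other side of the curve, which makes it a free arc of $D$. The edge of $D$ parallel or homotopic to it belongs to the same part. Deleting vertices preserves homotopies. Thus both parts inherit the property, and one of them contradicts minimality. ∎

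Let $D$ be weakly filled and essentially 2-connected. Each cell with a corner is an open disc. In each cell with two corners we draw a free arc between them. In each cell with $t\ge3$ corners we join consecutive corners by $t$ non-crossing free arcs. We call these auxiliary arcs *links*. Let $\ell$ be their number, $b$ the number of cells with at least three corners, and $c_0$ the number of empty cells.

**Lemma 2.** *We have $n+c_0=2+\mathrm{cr}-m+\ell-b$.*

*Proof.* Let $i$ be the number of isolated vertices, each of which is alone in its cell. The sum of $t-1$ over all cells with $t\ge1$ corners is $\ell-b$. So there are $c_0+i+2m-(\ell-b)$ cells. By Euler's formula their number is also $2+m+\mathrm{cr}-(n-i)$. ∎

The next lemma shows that crossings on an edge homotopic to a free arc are expensive. It uses the following theorem of de Graaf and Schrijver [4]. A system of closed curves with only proper double crossings on a closed surface can be transformed, by isotopies and Reidemeister moves that never increase the number of crossings, into a system with the fewest crossings among all freely homotopic systems.

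Call a cell *pure* if it has exactly one corner and no isolated vertex. Let $\pi$ be the number of pure cells.

**Lemma 3.** *In an arbitrary drawing, let $L$ be a set of edges that are homotopic to free arcs with pairwise disjoint interiors. Then the number $x$ of crossings lying on edges of $L$ satisfies $x\le 2c_0+\pi$.*

*Proof.* Remove a small open disc around every vertex, and glue two copies of the remaining surface along their boundaries. Each edge doubles to a closed curve, and these curves have $2\mathrm{cr}$ crossings. Replacing the edges of $L$ by their free arcs gives a freely homotopic system with $2(\mathrm{cr}-x)$ crossings. A move removes at most two crossings, so the sequence of moves from [4] contains at least $x$ decreasing moves.

We count the faces of the system that are open discs.

- Flipping a triangle preserves this number.
- Removing a monogon lowers it by one.
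- Removing a bigon deletes a disc and joins the faces at its two tips by a band. The joined face is a disc only if it arises from two distinct discs, so the number drops again.

Hence there were at least $x$ disc faces initially.

An empty cell gives two faces. Any other cell gives one face, made of two copies glued along an interval for each corner and a circle for each isolated vertex. By its Euler characteristic, this face is a disc only if the cell is pure. ∎

Now fix $k\ge4$, $Y\subseteq\{\mathbf S,\mathbf I,\mathbf M\}$ and $\rho>0$. A drawing is *critical* if it minimizes $m+\mathrm{cr}$ among the h-filled drawings in $\Gamma_Y$ with

$$n-1>\Big(\frac{k-2}2+\rho\Big)m .$$

A critical drawing is essentially 2-connected by Lemma 1, and has $n\ge3$. It has a crossing, since otherwise its graph is connected and $n-1\le m$.

**Lemma 4.** *In a critical drawing, each cell has at most three corners, and each homotopy class contains at most two links. Two homotopic links enclose a vertex-free disc that contains exactly one edge, and this edge is uncrossed.*

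*Proof.* A cell with four corners contains two free arcs with four distinct ends that cross once. The first is homotopic to an edge, which the second does not cross. This contradicts (P). It follows that every free arc is homotopic to a link.

Two homotopic links lie in different cells, so there are edges on both sides of their union. The edges on the vertex-free side are all homotopic to the links. Replace them by one uncrossed edge. The cells of the two links remain discs with the same vertices, and the drawing remains h-filled. By minimality, that side already held just one edge, without crossings.

Among three homotopic links, some two would enclose the third on their vertex-free side, and hence at least two edges. ∎

Let $p$ be the number of homotopic pairs of links, and set aside the $p$ uncrossed edges they enclose. For each remaining link choose one homotopic edge $e$, call it *loose*, and denote the link by $\gamma_e$.

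If $e$ has no selfcrossing, then $e\cup\gamma_e$ bounds a vertex-free open disc $\Delta_e$. No link meets $\Delta_e$, since such a link would be homotopic to $\gamma_e$. If $\mathbf S\in Y$, we choose $e$ with $\Delta_e$ inclusion-minimal. Then no edge lies entirely inside $\Delta_e$.

Let $\lambda$ be the number of loose edges, and put $m'=m-p$ and $\mu=m'-\lambda$. The *slack* of an edge is $k$ minus its number of crossings. The $m'$ edges not set aside have total slack $\sigma=km'-2\mathrm{cr}$. Define

$$s=\sigma+2b+2c_0,\qquad G=1+\lambda-\frac s2 .$$

Note that $s\equiv km'\pmod 2$. Since $\ell=2p+\lambda$, Lemma 2 gives

$$n-1=\frac{k-2}2\,m'+p+G,\qquad\text{and therefore}\qquad G>\rho m+\frac{k-4}2\,p. \tag{1}$$

Counting corners gives $2m=\pi+2\ell-3b$, that is,

$$\pi=2\mu-2p+3b. \tag{2}$$

From now on $x$ is the number of crossings on loose edges. We have $2x\ge k\lambda-\sigma$, so Lemma 3 and (2) yield

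$$3s\ge k\lambda-4\mu. \tag{3}$$

If no loose edge crosses itself, let $\pi^*$ count the pure cells that lie in some $\Delta_e$. Placing a temporary isolated vertex in each of the other pure cells keeps every loose edge homotopic to its link. Lemma 3 then gives

$$x\le 2c_0+\pi^*. \tag{4}$$

**Lemma 5.** *If $\mathbf M\in Y$, then a critical drawing has the following properties.*

*(a) A loose edge $e$ has no selfcrossing. Every edge crossing it runs inside $\Delta_e$ from that crossing to an endpoint of $e$.*

*(b) If $\sigma\le1$, then $m'\ge k-1$. If also $\mathbf S\in Y$, then $m'\ge k+1$.*

*Proof.* (a) Suppose $e=uv$ crosses itself. Its loop is a simple closed curve with the rest of $e$ on one side. Let $R$ be the other side. If $R$ contained a vertex $w$, then the drawing formed by $u,v,w$ and $e$ would have one crossing and no empty or pure cell. This contradicts Lemma 3.

So $R$ contains no vertex, and by **M** no edge enters $R$. Deleting the loop preserves all links and all homotopy classes, contrary to minimality. Finally, an edge that enters $\Delta_e$ cannot leave it, so it ends at $u$ or $v$.

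(b) Each of the $m'\ge1$ edges has at most $m'+1$ crossings. If $m'\le k-2$, then $\sigma\ge m'(k-1-m')\ge2$. Under **S** each has at most $m'-1$ crossings, and $m'\le k$ gives $\sigma\ge m'(k+1-m')\ge k$. ∎

## 3 Exact Bounds and Saturated Drawings

**Theorem 1.** *Let $k\ge4$ and $X\subseteq\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$, and let $\alpha_X$ be as in Table 1. Every $\Gamma_X$-saturated drawing on $n$ vertices has at least $\alpha_X(n-1)$ edges. This bound is attained for infinitely many $n$.*

*Proof.* The unmarked entries are proved in [3], so we treat the marked ones. Define $\rho$ by $1/\alpha_X=\frac{k-2}2+\rho$, and put $Y=X\setminus\{\mathbf H\}$. For the lower bound it suffices to show that no critical drawing exists.

For the upper bound we give a *seed*. This is an essentially 2-connected $\Gamma_X$-saturated drawing with $k$ crossings on every edge, $b=c_0=0$, and $(1+\ell)/m=\rho$. By Lemma 2 it attains the bound.

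As in [3], we glue copies of a seed at one common vertex, placing each new copy inside a cell at that vertex. Both $m$ and $n-1$ are additive. Our seeds with $\ell>0$ have isolated vertices, and we glue at one of those. Then no homotopy within a copy is created or destroyed, and the result is saturated.

We quote the following seeds with $\ell=0$ from [3], where they are called *tight drawings*:

- one edge in $\Gamma_{\{\mathbf I\}}$, for even $k\geq 4$;
- two edges in $\Gamma_{\{\mathbf S,\mathbf I\}}$, for $k\ge4$;
- $k-1$ edges in $\Gamma_{\{\mathbf I,\mathbf M\}}$, for $k\ge5$.

In each of them any two edges must cross. By **I** there are no parallel edges, so **H** holds as well. The other seeds come from two constructions.

*Circle drawings.* Take disjoint oriented circles with marked points, two marks for each future edge. Join the two marks of an edge by a *middle part* that meets the circles nowhere else. Put one vertex in each face of this figure. From each of its marks, an edge follows the circle to the next mark. There it crosses the owner of that mark and enters the face between the owner's middle part and the following circle arc. It ends at the vertex of this face. Each edge gets four crossings on the circles, and each cell has exactly one vertex.

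*Caps.* Take arcs in a disc or cylinder $\Omega$ with their ends on the boundary. A *gap* is an interval of the boundary between consecutive ends. To *cap* a boundary circle at a gap, glue a disc to this circle and place two vertices $u,v$ in the gap. Draw an edge $uv$ the long way around the circle. Prolong all arcs ending on the circle into the new disc, without further crossings, to $u$ unless stated otherwise. At the end, put an isolated vertex in each empty cell.

Suppose the chosen gaps lie in distinct disc cells of $\Omega$. Then these become the only cells with two vertices, and a free arc in such a cell is homotopic to the edge of its cap. So the drawing is saturated if it lies in $\Gamma_X$, where $\mathbf H\in X$, and all edges have $k$ crossings.

To check **H**, call an edge *distinguished* if one of its pieces separates two cells that both contain a vertex other than its endpoints. By (P), a distinguished edge is homotopic to no other edge.

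**Case 1. $X=\{\mathbf H\}$ and $X=\{\mathbf I,\mathbf H\}$.**

Here $\rho=1$ for even $k$ and $\rho=\frac12$ for odd $k$. The quoted seeds give the upper bounds.

Consider a critical drawing. If $k$ is even, then (1) gives $\mu+s/2<1$. Since $s$ is even, $\mu=s=0$. Now (3) gives $\lambda=0$, contradicting $m'\ge1$.

If $k$ is odd, put $d=\lambda-\mu$. Then (1) gives $s<d+2$. Since $s\equiv d\pmod2$, we have $0\le s\le d$. By (3), $3d\ge4d+\lambda$. Thus $d=\lambda=0$, again contradicting $m'\ge1$. This argument works for every $Y$, so with the two-edge seed it also settles odd $k$ in Cases 2 and 3.

**Case 2. $X=\{\mathbf S,\mathbf I,\mathbf H\}$.**

Here $\rho=\frac12$, attained by the two-edge seed.

In a critical drawing, an edge that starts inside $\Delta_e$ could not leave it, by **I**. By the choice of $e$ there is no such edge, so $\pi^*=0$. Then (4) gives $k\lambda-\sigma\le4c_0$, whence $s\ge2\lambda$ and $G\le1$. Since there is a crossing, $m\ge2$. This contradicts (1).

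**Case 3. $X=\{\mathbf S,\mathbf H\}$, $k$ even.**

For $k\ge6$ we have $\rho=\frac12$ and use the two-edge seed.

For $k=4$ we have $\rho=\frac23$. Take two arcs $f,g$ in a disc that cross twice and have their ends in the order $f,g,g,f$. Cap at the gap between the two ends of $f$, sending the first two ends to $u$ and the last two to $v$. The other four cells of the disc receive isolated vertices, so $f$ and $g$ are distinguished. This seed has $m=3$, $\ell=1$ and $n=6$.

In a critical drawing, $m'\ge2$ and $s$ is even. If $s=0$, then two loose edges $e,e'$ cross at most twice. Otherwise a piece of $e'$ inside $\Delta_e$ has both ends at crossings with $e$ and cuts off an empty cell. Lemma 3 and (2) give $x\le2\mu$ when $s=0$, so

$$s=0,\ \lambda=1\ \Rightarrow\ \mu\ge k/2,\qquad\qquad s=0,\ \lambda=2\ \Rightarrow\ \mu\ge k-1. \tag{5}$$

Let $k\ge6$ and $d=\lambda-\mu$. By (1), $s\le d+1$, and then (3) gives $2\lambda+d\le3$. If $s\ge2$, then $\lambda=d=1$ and $m'=1$, which is impossible. If $s=0$, then $\mu\le\lambda+1$ and $\lambda\le2$. This contradicts $m'\ge2$ or (5).

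Let $k=4$. By (1), $\frac32s<3+\lambda-2\mu$, and then (3) gives $\lambda\le2$. If $s\ge2$, then $\mu=0$, $\lambda=2$ and $s=2$, contrary to (3). If $s=0$, then $2\mu<3+\lambda$, which contradicts $m'\ge2$ or (5).

**Case 4. $X=\{\mathbf I,\mathbf M,\mathbf H\}$.**

For $k\ge5$ we have $\rho=\frac1{k-1}$ and use the quoted seed.

For $k=4$ we have $\rho=\frac14$. Take one circle with marks $A,A,B,B,C,C,E,E$. Draw disjoint middle parts, with $A,C$ inside and $B,E$ outside. The edges $A,C$ share one vertex, the edges $B,E$ share one vertex, and the other four vertices have degree one. This is a seed with $m=4$ and $\ell=0$.

In a critical drawing, loose edges are uncrossed by Lemma 5(a) and **I**. So $0<G\le1+\lambda-k\lambda/2$, and therefore

$$\lambda=0,\qquad s\le1,\qquad G\le1. \tag{6}$$

Lemma 5(b) gives $m'\ge k-1$, which contradicts (1) for $k\ge5$. For $k=4$ only $m=m'=3$ and $s=0$ remains. Then the three edges cross pairwise and have six distinct endpoints, while (1) gives $n=5$.

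**Case 5. $X=\{\mathbf S,\mathbf I,\mathbf M\}$ and $X=\{\mathbf S,\mathbf I,\mathbf M,\mathbf H\}$, $k\in\{4,5\}$.**

Here $\rho=\frac18$, and we give circle drawings with eight edges.

For $k=4$, take three concentric circles. Orient the middle one counterclockwise and the other two clockwise. The middle circle has marks $A_0,B_0,\dots,A_3,B_3$, with indices modulo 4. The middle parts run radially, those of the $A_i$ to the inner circle and those of the $B_i$ to the outer circle.

The crossing pairs are $A_iA_{i+1}$, $B_iB_{i+1}$, $A_iB_i$ and $A_iB_{i-1}$. The face between the middle parts of $A_i,A_{i+1}$ receives $B_{i-1}$ and $A_{i+2}$. The face between those of $B_i,B_{i+1}$ receives $A_i$ and $B_{i+2}$. So all four restrictions hold. The graph is an 8-cycle with two isolated vertices. (A saturated 4-planar drawing of the 8-cycle already appears in [3, Fig. 1].)

For $k=5$, take two concentric counterclockwise circles with the following marks at the same eight angles:

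$$\text{inner: }A,C,B,E,A,C',B,E';\qquad\text{outer: }A',E,B',C,A',E',B',C'.$$

The middle parts of $A,B$ cross once inside the inner circle, and those of $A',B'$ cross once outside the outer circle. In the annulus, $C,E$ form one X shape and $C',E'$ form another. Every edge crosses five distinct edges.

Only the two faces between the X shapes receive more than one edge end, and both receive $B$ and $B'$. These edges do not cross. They are not homotopic by (P), since $A$ crosses only one of them.

For a critical drawing, (6) holds as before, and $m'\ge k+1$ by Lemma 5(b). By (1) we get $G=1$, $s=0$ and $m\le7$.

If $k=5$, then (1) also gives $p=0$, and $m$ is even because $s$ is. So there are six pairwise crossing edges. They have twelve distinct endpoints, but $n=11$.

If $k=4$ and $m'=5$, there are likewise ten distinct endpoints, but $n=m+2\le9$. Since $\lambda=0$, the remaining possibilities are excluded by the following lemma.

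**Lemma 6 (⋆).** *No drawing obeying $\mathbf S,\mathbf I,\mathbf M$ with at most seven edges has both of the following properties. At least six edges have exactly four crossings, and any other edge is uncrossed. Any two distinct vertices on a common cell are joined by an uncrossed edge.*

**Case 6. $X=\{\mathbf M,\mathbf H\}$ and $X=\{\mathbf S,\mathbf M,\mathbf H\}$.**

Here $\rho=3/N$, where $N=k+2$ for even $k$, $N=\frac{15}2$ for $k=5$, and $N=k+3$ for odd $k\ge7$. Let $\Omega$ be a rectangle with its left and right sides identified. A gap is *inner* if it avoids these sides.

*Seeds for $k\ne5$.* Draw $k$ straight segments in general position from the bottom to the top. They form at least two consecutive groups, and the order of the groups at the top is the reverse of that at the bottom.

- For even $k$, each group consists of two disjoint segments.
- For odd $k\ge7$, each group consists of three disjoint segments, or of two crossing pairs side by side. This is possible because $k$ is a sum of threes and fours.

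Each segment crosses $k-2$ others for even $k$, and $k-3$ others for odd $k$. No nonempty proper set of segments is leftmost both at the bottom and at the top. Hence the inner gaps lie in pairwise distinct convex cells.

For odd $k$, add a straight edge with two new endpoints. Place them in the cells at the bottom gap and at the top gap between the first two groups. This edge crosses all $k$ segments.

Now cap both boundary circles at unused inner gaps. All edges have $k$ crossings, and **S** and **M** hold. Each of the $k$ segments has $k-1\ge3$ pieces in $\Omega$, and each of the two chosen convex cells borders at most one of them. So these edges are distinguished, and **H** holds. We have $\ell=2$ and $m=N$.

*Seed for $k=5$.* Mark points $q_0,\dots,q_8$ from left to right on the bottom. Draw straight segments from $q_0,q_2,q_3,q_6,q_7$ that reach the top in the order $q_3,q_2,q_7,q_6,q_0$. Close to the bottom, draw arcs $q_1q_5$ and $q_4q_8$ that cross each other once. Cap the top at an inner gap.

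Glue a disc to the bottom. Place vertices $u=q_0$, $v$ between $q_0$ and $q_1$, and $w$ to the right of $q_8$. Draw edges from $v$ and from $w$ along the bottom to a point between $q_4$ and $q_5$. There they cross and continue through the disc to $u$. Within the disc, prolong the ends $q_1,\dots,q_4$ to $v$ and the ends $q_5,\dots,q_8$ to $w$. Fill the empty cells.

Each of the ten edges crosses five distinct edges. Exactly three cells have two vertices: the one at the top cap, one with $u,v$, and one with $u,w$. Their free arcs are homotopic to edges across the glued discs. There are three pairs of parallel edges, and the members through $q_2$, $q_5$ and $q_6$ are distinguished by their pieces just above these points. So this is a seed with $m=10$ and $\ell=3$.

*Lower bound.* Consider a critical drawing. The links at a vertex cut its neighborhood into *wedges*. Since $\Delta_e$ meets no link, each end of a loose edge $e$ lies in a wedge bounded by $\gamma_e$. Thus a wedge contains at most two ends of loose edges.

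By Lemma 5(a), two crossing loose edges have ends in a common wedge. So each loose edge crosses at most two others, and the number $h$ of crossings between loose edges is at most $\lambda$.

We have $x\ge k\lambda-\sigma-h$. Combine this with (2) and (4), and use $\sigma+2c_0+3b\le\frac32s$ and $\lambda=G-1+\frac s2$. The result is

$$2m'\ \ge\ (k+1)(G-1)+\frac{k-2}2\,s+(\lambda-h)+(\pi-\pi^*)+2p. \tag{7}$$

We claim that

$$2m'>(k+1)(G-1)\qquad\text{if } G\in\{3,4,5\}. \tag{8}$$

Otherwise $s=p=0$, $\pi=\pi^*$ and $h=\lambda\le4$. The loose edges then cross each other in a single cycle. Their links are the only links, and their ends occupy $\lambda$ of the $2\lambda$ wedges in pairs.

Consequently the sides of the links that face the discs $\Delta_e$ form one boundary walk of a face $\Phi$ of the plane graph of links. This walk uses each link once, so no link is a bridge. The other side of a link therefore lies in a face $\Phi'\ne\Phi$.

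Since $b=0$, the face $\Phi'$ contains an edge. This edge has $k$ crossings, so $\Phi'$ contains at least three edges. Their six ends lie in at most four wedges. Hence some corner in $\Phi'$ contains no link. Its cell is pure and lies in no $\Delta_e$, contradicting $\pi=\pi^*$. This proves (8).

We now show that $m'\ge NG/3$, contrary to (1). Recall that $2G$ is a positive integer with $2G\equiv km'\pmod2$. Put $K=3k+3-2N$. Thus $K=k-1$ for even $k$, $K=3$ for $k=5$, and $K=k-3$ for odd $k\ge7$. In all cases $2K\ge k+1$. A bound $2m'\ge(k+1)(G-1)+j$ suffices whenever $KG\ge3(k+1-j)$.

- **$G\le2$.** If $\lambda=0$, then $G\le1$, and Lemma 5(b) gives $m'\ge k-1\ge N/3$. Otherwise some loose edge has slack at most $s/\lambda=2+2(1-G)/\lambda$. For $G\le1$ this slack is at most 3, so $m'\ge k-2\ge N/3$. For $G>1$ it is at most 1, so $m'\ge k\ge2N/3$.
- **$G=\frac52$.** Here $k$ and $m'$ are odd and $s\ge1$. By (7), $m'>k$, so $m'\ge k+2\ge5N/6$.
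- **$G=3$.** By (8), $m'\ge k+2$. For odd $k$, parity gives $m'\ge k+3$. So $m'\ge N$.
- **$G>3$ and $G$ is not an integer.** Here $k$ is odd and $s\ge1$. By (7), $2m'\ge(k+1)(G-\frac12)-\frac32$. The product is even, so we may take $j=\frac{k+1}2$, which suffices.
- **$G\in\{4,5\}$.** By (8) we may take $j=1$, and by parity $j=2$ for odd $k$. This suffices unless $k=7$ and $G=4$. In that case $m'\ge13$ and $m'$ is even, so $m'\ge14>40/3$.
- **$G\ge6$.** Here $j=0$ suffices, and (7) provides it. ∎

## 4 Bounds for Simple Graphs

In this section all drawings are *simple*: they obey **S**, **I** and **M** and have no parallel edges. Saturation refers to the class of simple $k$-planar drawings, so saturated drawings are weakly filled.

**Theorem 2.** *Let $k\ge3$. Every saturated simple $k$-planar drawing satisfies*

$$m\ge\frac{2}{k-1}(n-1)\quad(k\text{ odd}),\qquad\quad m\ge\frac{2}{k-1+\frac1{2k-1}}(n-1)\quad(k\text{ even}).$$

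There are arbitrarily large such drawings with $\frac2{k-1}n+O_k(1)$ edges [3, 7]. So the coefficient is optimal for odd $k$, and within $O(k^{-3})$ of optimal for even $k$.

*Proof.* By Lemma 1 it suffices to treat a weakly filled, essentially 2-connected drawing. We place it in the plane. Call an edge $e$ *closed* if some link has the same ends. Fix such a link $\gamma_e$, and now let $\Delta_e$ be the bounded open region enclosed by $e\cup\gamma_e$.

Two closed edges do not cross. Otherwise they would have four distinct ends, and their two closed curves would cross exactly once. It follows that if a closed edge $e'$ has an endpoint in $\Delta_e$, then $\Delta_{e'}\subsetneq\Delta_e$.

Order the closed edges compatibly with inclusion of these regions, smaller regions first. Build a forest $T$ greedily in this order. Then $T$ has the same components as the graph of links. Moreover:

> (∗) If $e=uv\in T$, then no walk of links from $u$ to $v$ with at least one inner vertex has all its inner vertices in $\Delta_e$.

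Indeed, the edges parallel to the links of such a walk all precede $e$.

The plane graph of links has $1+\ell-|T|$ faces. Of these, $b$ are the polygons drawn inside cells. Call the other faces *regions*. Each region contains an edge, and crossing edges lie in the same region.

For a region $\Phi$, let $T_\Phi$ be its edges in $T$ and $O_\Phi$ its other edges. Put $d_\Phi=|O_\Phi|-|T_\Phi|$, and let $\sigma_\Phi$ be the total slack of its edges. Lemma 2 gives

$$n-1\ \le\ \mathrm{cr}-m+|T|+\#\text{regions}\ =\ \frac{k-1}2\,m-\frac12\sum_\Phi(\sigma_\Phi+d_\Phi-2). \tag{9}$$

Fix a region and omit the index on $\sigma$ and $d$. Split its slack as $\sigma=\sigma_T+\sigma_O$. Let $z$ be the number of crossings between edges of $O_\Phi$. Counting the crossings between $T_\Phi$ and $O_\Phi$ from both sides yields

$$kd=\sigma_O-\sigma_T+2z. \tag{10}$$

We first exclude $\sigma=d=0$. In that case $z=0$ and $T_\Phi\ne\emptyset$. Let $e=uv$ be the first edge of $T_\Phi$ in our order. The $k$ edges crossing $e$, in order from $u$, have endpoints $w_1,\dots,w_k$ in $\Delta_e$.

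None of these edges is crossed inside $\Delta_e$. Since $z=0$, such a crossing would involve another edge of $T_\Phi$. That edge neither crosses $e$ nor is parallel to it, so it would have an endpoint in $\Delta_e$ and precede $e$.

Therefore consecutive terms of $u,w_1,\dots,w_k,v$ are consecutive on the boundary of a cell, so they are equal or joined by a link. This contradicts (∗).

By (10) we have $\sigma\equiv kd\pmod2$. Now consider the possible values of $d$.

- If $d<0$, then $\sigma\ge k|d|$ by (10), so $\sigma+d\ge k-1\ge2$.
- If $d=0$, then $\sigma$ is even and positive.
- If $d=1$, then $\sigma\ge1$ unless $k$ is even.
- If $d\ge2$, then $\sigma+d\ge2$ trivially.

For odd $k$, every term of the sum in (9) is thus nonnegative.

For even $k$, a negative term equals $-1$ and has $d=1$ and $\sigma=0$. Such a region has at least $k+1$ edges, so it contains an edge of $T$. This edge crosses $k$ edges of $O_\Phi$, so the region has $2|O_\Phi|-1\ge2k-1$ edges. There are at most $m/(2k-1)$ such regions, and (9) gives the claim. ∎

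## 5 Concluding Remarks

For $k\ge4$, forbidding homotopic edges never raises the minimum density of saturated drawings. It lowers it exactly for the restrictions $\{\mathbf M\}$ and $\{\mathbf S,\mathbf M\}$, and for $\{\mathbf S\}$ when $k=4$. Theorem 1 does not cover $k\le3$, where uncrossed edges enter (1) with the opposite sign.

For simple graphs and even $k$, the exact coefficient remains open. For $k=4$, Theorem 2 narrows its range from $[\frac13,\frac23]$ to $[\frac7{11},\frac23]$. By (9), an essentially 2-connected drawing with fewer than $\frac2{k-1}(n-1)$ edges must contain a region with $\sigma=0$ and $d=1$. We do not know whether the other regions always compensate for these.

## A Omitted Proof of Section 3

*Proof of Lemma 6.* Suppose such a drawing exists, with $r\in\{6,7\}$ crossed edges. Let $W$ be the graph on these edges in which two are adjacent if they cross. It is simple and 4-regular on at most seven vertices, hence connected.

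A *stub* is the piece of a crossed edge between an endpoint and the nearest crossing. Delete all stubs, all vertices, and the uncrossed edge if there is one. The remaining *core* is a connected plane graph on $2r$ crossings with $3r$ pieces. So it has $r+2$ faces.

If there is an uncrossed edge, call it $uv$, and call the face containing it *special*. Two stubs that are consecutive along the boundary of a face end on a common cell. So they end at the same vertex, or at $u$ and $v$. Thus the stubs in a non-special face all end at one vertex, and those in the special face end at no more than two. By **I**, two stubs starting at one crossing must end at $u$ and $v$.

Let $t$ be the number of crossings with two stubs. There are $2r$ stubs and $2r$ crossings, so exactly $t$ crossings have no stub. A *turn* is an angle of the core between pieces of different edges. A crossing without stubs has four turns, and every other crossing has two. So there are $4r+2t$ turns.

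The turns divide each face boundary into *sides*. The edges carrying these sides form a closed walk in $W$ without backtracking. Thus each face has at least three sides, and a face with at most five sides turns at distinct crossings. Each triangle of $W$ determines one simple closed curve in the core, and hence at most one triangular face.

If $r=7$, then $t=0$. Nine faces share 28 turns, so at least eight are triangles. But $W$ is the complement of a 7-cycle, or of a disjoint 3-cycle and 4-cycle. These graphs have only seven and six triangles, respectively.

So $r=6$, and $W$ is the octahedron. Call its non-crossing pairs $\{A_1,A_2\}$, $\{B_1,B_2\}$, $\{C_1,C_2\}$. There are eight faces and twelve stubs. Two stubs at one vertex belong to one pair. Hence a non-special face has at most two stubs, and the special face has at most four. In particular $t\le2$.

A non-special triangle has at most one stub. Indeed, its stubs start in the interior of its sides. So they belong to the three edges that do not bound it, and these cross pairwise.

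**Case $t=0$.** All eight faces are triangles, so there are at most $7+4=11$ stubs, a contradiction.

**Case $t=2$.** We may assume that $A_1,A_2$ start at $u$, that $B_1,B_2$ start at $v$, and that their first crossings are $A_1B_1$ and $A_2B_2$. The four stubs form an uncrossed simple closed curve. Since $A_1$ crosses $B_2$, all four edges continue on the same side of it. They leave it in the cyclic order $B_1,A_1,A_2,B_2$.

The parts of $A_1$ and $B_2$ up to their crossing separate $B_1$ from $A_2$ on this side. By **I** and **M**, neither $B_1$ nor $A_2$ can cross these parts. So $B_1$ and $A_2$ do not cross, a contradiction.

**Case $t=1$.** There are 26 turns. Let $A_1B_1$ be the crossing with four turns. It lies in only two triangles of $W$, and a pentagon cannot turn there twice. So the faces are six triangles and two quadrilaterals. Both quadrilaterals turn at $A_1B_1$, and both triangles of $W$ through $A_1B_1$ are faces.

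Every other crossing has two turns and lies in two of the eight triangles of $W$. Removing $A_1B_1$ from the quadrilaterals therefore leaves two paths of length three, whose edges are exactly those of the two triangles of $W$ that are not faces. One of these triangles contains $A_1$ and the other contains $B_1$. Their union is connected, so we may name them $A_1B_2C_1$ and $A_2B_1C_1$. The quadrilaterals are then

$$Q_1=A_1B_2C_1B_1,\qquad Q_2=A_1C_1A_2B_1 .$$

The triangular face $F=A_1B_1C_1$ shares its entire side on $A_1$ with $Q_2$, and its entire side on $B_1$ with $Q_1$.

Since there are twelve stubs, some non-special quadrilateral has two. By symmetry let it be $Q_1$. Its stubs start in the interior of its sides and belong to one pair.

- Neither belongs to $B_1$, whose crossings with $A_1$ and $C_1$ are turns of $Q_1$.
- Neither belongs to $C_1$. Otherwise the crossing $A_1C_1$ would lie inside the side of $Q_1$ on $A_1$, and a piece of $A_1$ would border all of $F,Q_1,Q_2$.

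So one stub belongs to $A_1$, and it starts inside the side of $Q_1$ on $C_1$. This side therefore contains the side of $F$ on $C_1$.

Now $F$ and $Q_1$ turn at $B_1C_1$ between the same two pieces, so this is the crossing with two stubs. As $Q_1$ is not special, $F$ is special. Each side of $F$ lies within a side of a quadrilateral, so it has no crossing in its interior. Thus $F$ has only these two stubs. The total is at most $2+5+2\cdot2=11$, a contradiction. ∎
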